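\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Local boundedness on pointwise function spaces]{Weakly continuous
maps on pointwise function spaces are locally bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Tychonoff space and let $E$ be a real normed space.  We show
that every continuous map $h\colon C_p(X)\to E_w$ is locally bounded in
norm.  This gives a short proof of the theorem of Kania and K\k{a}kol,
extended from compact to Tychonoff spaces by Krupski and Marciszewski,
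that for infinite-dimensional $E$ such a map cannot have an inverse that
is continuous at $h(0)$.  The argument uses the Hahn--Banach theorem, a
geometric series, and the pigeonhole principle.  It also exhibits a
topological property that distinguishes $C_p(X)$ from $E_w$.
\end{abstract}

\maketitle

\section{Introduction}

Given a Tychonoff space $X$, we write $C_p(X)$ for the subspace of the
product $\R^X$ formed by the continuous functions.  A real normed space
$E$, taken with its weak topology, is written $E_w$.  When $E$ is the
Banach space $C(L)$ over a compact Hausdorff space $L$, we shorten $E_w$
to $C_w(L)$.

Krupski \cite[Problem~2]{Krupski2016} asked whether there is an infinite
compact space $K$ with $C_p(K)$ homeomorphic to $C_w(K)$, and the question
was repeated for two different compacta in
\cite[Problem~1.2]{KrupskiMarciszewski2017}.  Those papers gave negative
answers for several classes of compacta.  The full solution is due to
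Kania and K\k{a}kol \cite[Theorem~A]{KaniaKakol2026}: if $K$ is compact
Hausdorff and $E$ is an infinite-dimensional real Banach space, then no
continuous bijection $h\colon C_p(K)\to E_w$ has an inverse that is
continuous at $h(0)$.  Krupski and Marciszewski
\cite[Theorem~1.1]{KrupskiMarciszewski2026} then adapted the argument to
Tychonoff spaces and normed spaces.

Both proofs follow the same plan.  One constructs a linearly independent
arc in $E^*$, attaches finite subsets of $X$ to its points, and uses the
Baire category theorem to find an open part of the arc on which the size
of these sets is minimal.  Each finite set is shown to serve only finitely
many functionals.  The $\Delta$-system lemma, a lemma on pointwise null
cut-off functions, and the uniform boundedness principle then give a
contradiction.

We obtain the theorem directly from a property of arbitrary continuous
maps.

\begin{theoremA}
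Let $X$ be a Tychonoff space, let $E$ be a real normed space, and let
\[
                     h\colon C_p(X)\longrightarrow E_w
\]
be continuous.
\begin{enumerate}
\item[(i)] Every point of $C_p(X)$ has a neighbourhood on which $h$ is
bounded in norm.
\item[(ii)] If $E$ is infinite-dimensional and $h$ is bijective, then
$h^{-1}$ is continuous at no point of $E_w$.  In particular, it is not
continuous at $h(0)$.
\end{enumerate}
\end{theoremA}

Part~(ii) is the Kania--K\k{a}kol theorem, with compactness and
completeness removed as in \cite{KrupskiMarciszewski2026}.  Continuous
bijections as in (ii) do exist, for instance from $C_p([0,1])$ onto
$(\ell_2)_w$ \cite[Proposition~1.3]{KrupskiMarciszewski2026}.

It was remarked in \cite[Section~1]{KrupskiMarciszewski2017} that no
specific topological property was at hand to tell $C_p([0,1])$ from
$C_w([0,1])$.  Our proof supplies one.  Let us say that a topological space
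$Y$ has the \emph{open selection property} if, whenever a point $y$ lies
in the closure of each of the open sets $G_1,G_2,\ldots\subseteq Y$, there
are points $y_n\in G_n$ such that $y$ lies in the closure of
$\{y_1,y_2,\ldots\}$.  This is Sakai's countable strong fan tightness
\cite{Sakai1988}, restricted to open sets.

\begin{corollaryB}
The open selection property holds in $C_p(X)$ for every Tychonoff space
$X$, and fails in $E_w$ for every infinite-dimensional real normed space
$E$.  Hence there is no homeomorphism between $C_p(K)$ and $C_w(L)$ when
$K$ and $L$ are infinite compact Hausdorff spaces.
\end{corollaryB}

There are two ingredients.  The first is a known gliding-hump form of
uniform boundedness: a sequence whose norms grow geometrically stays
outside some weak neighbourhood of zero.  The second, which is the
contribution of this note, is the open selection property of $C_p(X)$.  It
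takes the place of the arc, the category argument, the finiteness lemma,
the $\Delta$-system, and the cut-off lemma.  Both ingredients are proved
in full.

\section{Preliminaries}

Throughout, $\N$ is the set of positive integers.  For finite
$F\subseteq X$ and $\varepsilon>0$, the sets
\[
 U(F,\varepsilon)=\{f\in C_p(X):\abs{f(x)}<\varepsilon
                                     \text{ for all }x\in F\}
\]
form a base of neighbourhoods of $0$ in $C_p(X)$.  We use two standard
facts about a normed space $E$.  Closed balls are weakly closed, by the
Hahn--Banach theorem.  If $E$ is infinite-dimensional, then every weak
neighbourhood of a point is unbounded, since it contains a translate of a
subspace of finite codimension.

The lemma below is the case $c=3$ of a result of Dilworth and Troitsky
\cite[Lemma~1 and its proof]{DilworthTroitsky2003}.  The argument is
theirs, written with a choice of signs as in Sokal's proof of the uniform
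boundedness principle \cite{Sokal2011}.

\begin{lemma}\label{lem:hump}
Let $(y_n)$ be a sequence in a real normed space $E$ with
$\norm{y_n}\geqslant3^n$ for all $n\in\N$.  Then some $\mu\in E^*$
satisfies $\abs{\mu(y_n)}\geqslant1/2$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Scaling the vectors down, we may assume that $\norm{y_n}=3^n$.  The
Hahn--Banach theorem gives $\varphi_n\in E^*$ with $\varphi_n(y_n)=1$ and
$\norm{\varphi_n}=3^{-n}$.  Let $\mu_0=0$ and
$\mu_n=\mu_{n-1}\pm\varphi_n$, with the plus sign exactly when
$\mu_{n-1}(y_n)\geqslant0$.  Then $\abs{\mu_n(y_n)}\geqslant1$.  Since
$E^*$ is complete, $(\mu_n)$ converges in norm to some $\mu$, and
\[
 \abs{\mu(y_n)}\geqslant1-\norm{\mu-\mu_n}\,\norm{y_n}
 \geqslant1-3^n\sum_{j>n}3^{-j}=\frac12.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

The following lemma is the open selection property of $C_p(X)$ at the
origin.  Its proof combines two familiar devices.  Disjointly supported
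bump functions were used on this problem in
\cite[Section~3]{KrupskiMarciszewski2017} and
\cite[Lemma~3.3]{KaniaKakol2026}, and counting in blocks of growing size
is a standard way of producing $\omega$-covers.

\begin{lemma}\label{lem:selection}
Let $X$ be a Tychonoff space and let $G_n$, $n\in\N$, be open subsets of
$C_p(X)$ with $0\in\overline{G_n}$.  There are $f_n\in G_n$ such that
$0\in\overline{\{f_n:n\in\N\}}$.
\end{lemma}

\begin{proof}
We first show that from any $k$ of the given sets, say $H_1,\ldots,H_k$,
one can select $f_i\in H_i$ so that
\begin{equation}\label{eq:disjoint}
 \text{the sets }\{z\in X:\abs{f_i(z)}\geqslant1/k\},\quad
 1\leqslant i\leqslant k,\quad\text{are pairwise disjoint.}
\end{equation}
Let $F_0=\varnothing$.  For $i=1,\ldots,k$ in turn, we use
$0\in\overline{H_i}$ to pick $g_i\in H_i\cap U(F_{i-1},1/k)$.  As $H_i$ is
open, we can then pick a finite set $F_i\subseteq X$, containing
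$F_{i-1}$, such that every continuous function agreeing with $g_i$ on
$F_i$ belongs to $H_i$.

The points $x\in F_k$ have pairwise disjoint open neighbourhoods $V_x$.
Let $u_x\colon X\to[0,1]$ be continuous, with $u_x(x)=1$ and $u_x=0$
outside $V_x$, and let
\[
                    f_i=\sum_{x\in F_i}g_i(x)\,u_x .
\]
Then $f_i=g_i$ on $F_i$, so $f_i\in H_i$.  Since $\abs{g_i}<1/k$ on
$F_{i-1}$, we have
\[
 \{z\in X:\abs{f_i(z)}\geqslant1/k\}\subseteq
                    \bigcup_{x\in F_i\setminus F_{i-1}}V_x .
\]
The unions on the right are disjoint for different $i$, which proves
\eqref{eq:disjoint}.

Now let us split $\N$ into consecutive blocks $I_1,I_2,\ldots$ with
$\abs{I_k}=k$, and make the above selection from the sets $G_n$,
$n\in I_k$, separately for each $k$.  This defines $f_n\in G_n$ for all
$n$.  Given a finite set $F\subseteq X$ and $\varepsilon>0$, let us take
$k>\max\{\abs F,1/\varepsilon\}$.  By \eqref{eq:disjoint}, each $z\in F$
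satisfies $\abs{f_n(z)}\geqslant1/k$ for at most one $n\in I_k$.  As
$\abs{I_k}>\abs F$, there is $n\in I_k$ with
$f_n\in U(F,1/k)\subseteq U(F,\varepsilon)$.
\end{proof}

The lemma is sharp in two respects, neither of which is needed below.
First, openness matters.  Let $D_n$ consist of those $f\in C_p([0,1])$ for
which $\{t:\abs{f(t)}<1\}$ has Lebesgue measure less than $3^{-n}$.  These
sets are dense, but for any choice of $f_n\in D_n$ there is a point $t$
with $\abs{f_n(t)}\geqslant1$ for all $n$.  Secondly, one cannot ask for a
convergent subsequence.  If $K$ is compact and not scattered, there are
closed nowhere dense sets $A_n\subseteq C_p(K)$ such that each compact
subset of $C_p(K)$ lies in one of them
\cite[Theorem~5.9]{KrupskiMarciszewski2017}.  No selection from the dense
open sets $C_p(K)\setminus(A_1\cup\dots\cup A_n)$ has a convergent
subsequence.  This is why we need Lemma~\ref{lem:hump}, and not merely the
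boundedness of weakly convergent sequences.

\begin{proof}[Proof of Theorem~A]
(i) After translations in $C_p(X)$ and in $E$, we may assume that the
point in question is $0$ and that $h(0)=0$.  The sets
\[
            G_n=\{f\in C_p(X):\norm{h(f)}>3^n\}\qquad(n\in\N)
\]
are open, because $h$ is continuous and closed balls are weakly closed.
Suppose that $h$ is unbounded on every neighbourhood of $0$.  Then
$0\in\overline{G_n}$ for all $n$, and Lemma~\ref{lem:selection} gives
$f_n\in G_n$ with $0\in\overline{\{f_n:n\in\N\}}$.  By
Lemma~\ref{lem:hump}, there is $\mu\in E^*$ with
$\abs{\mu(h(f_n))}\geqslant1/2$ for all $n$.  Thus
$\{f:\abs{\mu(h(f))}<1/2\}$ is an open neighbourhood of $0$ containing no
$f_n$, a contradiction.

(ii) Let $f\in C_p(X)$.  By (i), $f$ has a neighbourhood $U$ with $h(U)$
bounded.  If $h^{-1}$ were continuous at $h(f)$, then $h(U)$ would be a
weak neighbourhood of $h(f)$.  This is impossible, since $E$ is
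infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Lemma~\ref{lem:selection} and a translation give the open selection
property at every point of $C_p(X)$.  If $E$ is infinite-dimensional, the
sets $\{y\in E:\norm y>3^n\}$ are open and dense in $E_w$, and by
Lemma~\ref{lem:hump} no selection from them has $0$ in its weak closure.
The last assertion follows because the property is preserved by
homeomorphisms and $C(L)$ is infinite-dimensional for infinite $L$.
\end{proof}

\end{document}
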